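\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\la\lambda
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\newcommand\si\sigma
\newcommand\ta\tau
\newcommand\rh\varrho
\newcommand\vt\vartheta
\DeclareMathOperator\trunc{trunc}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\arcosh{arcosh}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\title[Spectrahedral relaxations of every order]{Spectrahedral relaxations of every order for rigidly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

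\begin{document}

\begin{abstract}
Sawall and Schweighofer enclose the rigidly convex set of a real zero polynomial in a spectrahedron built from its cubic part and its degree $d$. We extend their theorem to all orders, for all real zero polynomials. Our relaxations of order $k$ are explicit and use only $d$ and the terms of degree at most $2k+1$. They converge to the rigidly convex set, finitely if it is a polyhedron. Up to a term that tends to zero as the matrices grow, their error is at most $2\tanh^2(\arcosh(\sqrt d)/(2k+1))$. No relaxation from the same data can beat this bound with $d$ replaced by $d-2k-1$. We also show that finite convergence for generic polynomials is impossible for relaxations given by rational formulas, whereas it does hold for the tightenings of Sawall and Schweighofer.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\in\R[x_1,\ldots,x_n]$ be a \emph{real zero polynomial} of degree $d$, that is, $p(0)\ne0$ and $p(ta)\in\R[t]$ has only real roots for each $a\in\R^n$. Its \emph{rigidly convex set} $C(p)$ consists of those $a$ for which none of these roots lies in $(0,1)$. This set is convex \cite{gar}. It is a spectrahedron if $n=2$, by Helton and Vinnikov \cite{hv}, or if the homogenization of $p$ is strictly hyperbolic, by Kummer and Netzer \cite{kn}. In general it is neither a spectrahedron nor a projection of one \cite{oa1,oa2}.

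Sawall and Schweighofer \cite{ss}, following \cite{sch}, attach to $p$ a linear form $L_p$ on $\R[x]$ and consider the spectrahedron
\[S(p)=\{a\in\R^n\mid L_p((1+a^Tx)f^2)\ge0\text{ for all }f\in\R[x]\text{ with }\deg f\le1\}.\]
It is determined by $d$ and the cubic part of $p$, and their main theorem says that $C(p)\subseteq S(p)$ \cite[Theorem 2.22]{ss}. If $p$ is a product of linear polynomials, admitting all $f$ of degree at most $k$ gives a hierarchy of relaxations of size $\binom{n+k}k$ that is exact for $k=d-1$ \cite[Theorem 2.28]{ss}. Already for the unit disk, however, the inclusion fails at $k=2$ \cite[Example 2.12]{ss}.

In Section \ref{sRelax}, we construct such a hierarchy for every real zero polynomial. For $1\le k\le\ell$ we define spectrahedra with
\[C(p)\subseteq S^{(k,\ell)}(p)\subseteq S(p).\]
Their pencils are linear in $L_p$, have size at most $\binom{n+\ell}\ell+n+1$, and involve only $d$ and the terms of $p$ of degree at most $2k+1$. The sets decrease in $k$ and $\ell$, equal $S(p)$ for $k=1$, and equal $C(p)$ for $k\ge d-1$ whenever $C(p)$ is a polyhedron (Theorem \ref{hierarchy}). Scale $p$ so that $C(p)$ contains the unit ball, and measure the error by the largest difference of the Minkowski functionals on the unit sphere. Our main result, Theorem \ref{main}, bounds the error of $S^{(k,\ell)}(p)$ by
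\[2\ep_k(d)+400\,\frac{6n+\log d}\ell,\qquad\text{where}\qquad\ep_k(d):=\tanh^2\frac{\arcosh\sqrt d}{2k+1}.\]
Here $2\ep_k(d)\sim\frac{(\log d)^2}{8k^2}$ as $d\to\infty$ and $k/\log d\to\infty$. We also compress the pencils to size $\binom{n+k}k$, keeping an error $O((\log d)^2/k^2)$ for fixed $n$ and $k\le d$ (Corollary \ref{small}).

Section \ref{sLimits} shows that the first term is essentially optimal. Every relaxation from the same data, spectrahedral or not, has worst-case error at least
\[\min\{1,\,2\ep_k(d-2k-1)\},\]
where $1$ is the trivial bound (Theorem \ref{lower}). We make no optimality claim for the second term. In view of \cite{kn}, one would most like the relaxations to converge finitely for generic $p$. Using \cite{oa1}, we rule this out, for $n\ge23$ and $d\ge16$, for all hierarchies of pencils that depend rationally on $p$ (Theorem \ref{noformula}).

In Section \ref{sTight}, we show that the inner approximations $R_k(p)$ of \cite{ss} do converge finitely for strict real zero polynomials and their products (Theorem \ref{tight}). For strict $p$ they were known to exhaust the interior of $C(p)$ \cite[Theorem 5.22]{ss}, as do the related approximations of Kummer, Plaumann, and Vinzant \cite{kpv}.

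Several ingredients come from earlier work. The inequalities from which we start are in \cite{ss} and, in terms of Hermite matrices, in Saunderson's paper \cite{sau}. Integrating a nonnegativity condition against squares to get a linear matrix inequality is an idea of Lasserre \cite{las}; see \cite{sl} for its analysis by needle polynomials. His idea could also be applied to the Riesz measures recently obtained by Wei \cite{wei}, but the resulting pencils are not linear in $L_p$. Renegar's derivative cones \cite{ren} depend on a truncation of $p$ too, but do not come with a pencil. For $n=1$, our problem is to estimate an extreme root from the leading coefficients. There Anari, Oveis Gharan, Saberi, and Srivastava \cite{aoss} used Chebyshev polynomials to prove, for $k>\log d$, the upper bound $O((\log d)^2/k^2)$ and the lower bound $\Omega((\log\frac dk)^2/k^2)$. For $k\le d/3$, our bounds close this gap and determine the asymptotic constant.

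\subsection*{Some notations}
We write $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_n)$ with $n\ge1$. The Euclidean unit ball is $\B$, and $\si$ is the uniform probability measure on the unit sphere. The sum of the terms of $p$ of degree at most $m$ is $\trunc_mp$. A \emph{pencil} is a real symmetric matrix polynomial of degree at most one. The Chebyshev polynomials of the first and second kind are $T_m$ and $U_m$. Real zero polynomials are normalized by $p(0)=1$. Unless stated otherwise, $p$ is a real zero polynomial of degree $d\ge1$.

\section{Real zero polynomials and their linear forms}

\begin{df}
The \emph{eigenvalues} $\la_1(b)\ge\ldots\ge\la_d(b)$ of $b\in\R^n$ are defined by $p(tb)=\prod_{j=1}^d(1+\la_j(b)t)$. They are the roots of $\chi_p(t,b)$, where
\[\chi_p(t,y):=t^dp(-y/t)\in\R[t,y]\]
is a form of degree $d$. The linear form $L_p$ on $\R[x]$ is defined by $L_p(1)=d$ and the identity of power series
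\[-\log p(-y)=\sum_{m\ge1}\frac1mL_p((y^Tx)^m).\]
Here and below, $L_p$ treats all variables other than $x$ as constants.
\end{df}

Thus $a\in C(p)$ if and only if $\la_1(-a)\le1$, and $L_p(q(b^Tx))=\sum_jq(\la_j(b))$ for $q\in\R[t]$. The values of $L_p$ up to degree $m$ are determined by $d$ and $\trunc_mp$. Moreover, $L_{p_1p_2}=L_{p_1}+L_{p_2}$, and $L_{1+v^Tx}$ is evaluation at $v$ for $v\ne0$. The next statement rests on the Helton--Vinnikov theorem.

\begin{pro}[{\cite[Proposition 2.18]{ss}}]\label{trace}
For $a,b\in\R^n$ there are hermitian $A,B\in\C^{d\times d}$ with $p(sa+tb)=\det(I+sA+tB)$. Any such matrices satisfy
\[L_p((c+a^Tx)q(b^Tx))=\tr((cI+A)q(B))\qquad(c\in\R,\ q\in\R[t]).\]
\end{pro}

\begin{lem}\label{basic}
Let $a,b\in\R^n$ and $q\in\R[t]$.
\begin{enumerate}[(a)]
\item If $a\in C(p)$, then $L_p((1+a^Tx)q(b^Tx)^2)\ge0$.
\item If $\chi_p(t,b)$ divides $q$, then $L_p((c+a^Tx)q(b^Tx))=0$ for all $c\in\R$.
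\item If $\B\subseteq C(p)$, then $|\la_j(a)|\le\|a\|$, $|\la_1(a)-\la_1(b)|\le\|a-b\|$ and
\[|L_p((a^Tx)q(b^Tx)^2)|\le\|a\|\,L_p(q(b^Tx)^2).\]
\end{enumerate}
\end{lem}

\begin{proof}
In Proposition \ref{trace}, the eigenvalues of $sA+tB$ are those of $sa+tb$. So $I+A\succeq0$ in (a) and $q(B)=0$ in (b). In (c), the first claim restates the hypothesis. It bounds the operator norms of $A-B$ and $A$ by $\|a-b\|$ and $\|a\|$, which gives the other two.
\end{proof}

\begin{df}
Let $C\subseteq\R^n$ be closed and convex with $\B\subseteq C$, and let $\eta\ge0$. A set $S\supseteq C$ is an \emph{$\eta$-relaxation} of $C$ if
\[\frac a{1+\eta\|a\|}\in C\qquad\text{for all }a\in S.\]
\end{df}

Equivalently, $u/\theta\in S$ implies $u/(\theta+\eta)\in C$ for unit vectors $u$ and $\theta>0$. For closed convex $S$, this says that the two Minkowski functionals differ by at most $\eta$ on the unit sphere. Every $S\supseteq C$ is a $1$-relaxation, and errors add when relaxations are composed. If $C\subseteq R\B$ and $\eta R<1$, then $(1-\eta R)S\subseteq C\subseteq S$.

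\begin{rem}\label{monic}
Let a pencil $M$ be positive semidefinite near the origin. For $v\in\ker M(0)$, the linear function $v^TM(a)v$ is nonnegative near $0$ and hence zero. So $M(a)v=0$ for small $a$, and then for all $a$. Restricting $M$ to a complement of $\ker M(0)$ therefore does not change its spectrahedron. After a congruence we may also assume $M(0)=I$.
\end{rem}

\section{The relaxations}\label{sRelax}

\subsection{The pencils}

\begin{df}
For $a\in\R^n$ and $f,g\in\R[t,y]$, set
\[\langle f,g\rangle_a:=\int L_p\bigl((1+a^Tx)\,f(y^Tx,y)\,g(y^Tx,y)\bigr)\,d\si(y).\]
For $1\le k\le\ell$, let $M_p^{(k,\ell)}(a)$ be the Gram matrix of this bilinear form on the monomials $t^iy^\al$ with $i\le k$ and $i+|\al|=\ell$. The \emph{relaxation of order $k$ and level $\ell$} is
\[S^{(k,\ell)}(p):=\{a\in S(p)\mid M_p^{(k,\ell)}(a)\succeq0\}.\]
\end{df}

The entry of $M_p^{(k,\ell)}(a)$ belonging to $t^iy^\al$ and $t^jy^\be$ is
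\[\sum_{|\ga|=i+j}\binom{i+j}\ga\left(\int y^{\al+\be+\ga}\,d\si\right)L_p((1+a^Tx)x^\ga),\]
and the integrals are rational numbers independent of $p$. Hence $M_p^{(k,\ell)}$ is a pencil of size at most $\binom{n+\ell}\ell$ that depends only on $d$ and $\trunc_{2k+1}p$. The condition $a\in S(p)$ adds a block of size $n+1$.

\begin{lem}\label{inhom}
We have $M_p^{(k,\ell)}(a)\succeq0$ if and only if $\langle f,f\rangle_a\ge0$ for all $f\in\R[t,y]$ with $\deg f\le\ell$ and $\deg_tf\le k$.
\end{lem}

\begin{proof}
One implication is trivial. For the other, multiply the homogeneous parts of $f$ by powers of $\|y\|^2$. This does not change $\langle f,f\rangle_a$, so we may assume $f=f_0+f_1$ with forms $f_0,f_1$ of degrees $\ell,\ell-1$. The integrand of $\langle f_0,f_1\rangle_a$ is odd in $y$. Therefore
\[\langle f,f\rangle_a=\langle f_0,f_0\rangle_a+\sum_{i=1}^n\langle y_if_1,y_if_1\rangle_a\ge0.\qedhere\]
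\end{proof}

\begin{thm}\label{hierarchy}
Let $p$ be a real zero polynomial of degree $d$ and $1\le k\le\ell$.
\begin{enumerate}[(a)]
\item $C(p)\subseteq S^{(k,\ell)}(p)$.
\item $S^{(k,\ell)}(p)$ decreases in $k$ and in $\ell$, and $S^{(1,\ell)}(p)=S(p)$.
\item If $C(p)$ is a polyhedron and $k\ge d-1$, then $S^{(k,\ell)}(p)=C(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $a\in C(p)$. Lemma \ref{basic}(a) shows that $a\in S(p)$ and that the integrand of $\langle f,f\rangle_a$ is nonnegative at every $y$.

(b) Monotonicity follows from Lemma \ref{inhom}. If $\deg_tf\le1$, then $f(y^Tx,y)$ has degree at most one in $x$, so $\langle f,f\rangle_a\ge0$ for all $a\in S(p)$.

(c) Let $a\notin C(p)$. Then $a$ violates an inequality $1+v^Tx\ge0$ that defines a facet of $C(p)$. As $p$ vanishes on this facet, we can write $p=(1+v^Tx)^m\tilde p$ with $m\ge1$ and $\tilde p$ not divisible by $1+v^Tx$. The form $f:=\chi_{\tilde p}$ has degree at most $d-1$ and is not divisible by $t-v^Ty$, so $f(v^Ty,y)$ is a nonzero form. (If $\tilde p=1$, then $f=1$ and $L_{\tilde p}=0$.) By Lemma \ref{basic}(b), the summand $L_{\tilde p}$ of $L_p$ contributes nothing to $\langle f,f\rangle_a$. Hence
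\[\langle f,f\rangle_a=m(1+a^Tv)\int f(v^Ty,y)^2\,d\si<0.\qedhere\]
\end{proof}

\subsection{Two test polynomials}

We will test the pencil on a product $q(t)r(y)$. The factor $q$ singles out the largest eigenvalue, and $r$ singles out a direction.

\begin{lem}\label{cheb}
Let $k\ge1$, $d\ge2$, $\ep:=\ep_k(d)$ and $\ta\in\R$. There is $q\in\R[t]$ of degree $k$ with the following properties.
\begin{enumerate}[(a)]
\item If $\mu_1\ge\ldots\ge\mu_e\ge\ta-2$ and $1\le e\le d$, then
\[\sum_{j=1}^e(\mu_j-\ta+2\ep)q(\mu_j)^2\ge-d\max\{0,\ta-\mu_1\}.\]
\item $q\ge1$ on $[\ta,\infty)$, and $q^2\le\exp(4k\sqrt\rh)$ on $[\ta-2,\ta+2\rh]$ for all $\rh\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $m:=2k+1$ and $\vt_0:=\frac1m\arcosh\sqrt d$, so that $\ep=\tanh^2\vt_0$. Parametrize $[\ta-2,\infty)$ by
\[t=\ta-2+\frac{2s^2}{\cosh^2\vt_0}\quad(s\ge0),\qquad\text{so that}\qquad t-\ta+2\ep=\frac{2(s^2-1)}{\cosh^2\vt_0}.\]
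Since $U_{2k}$ is even, $q(t):=U_{2k}(s)/U_{2k}(\cosh\vt_0)$ is a polynomial of degree $k$ in $t$, and $q(\ta)=1$.

(a) The identity $(s^2-1)U_{2k}^2=T_m^2-1$ gives
\[\ph(t):=(t-\ta+2\ep)q(t)^2=c\,(T_m(s)^2-1)=\frac c2\,(T_m(2s^2-1)-1)\]
for some $c>0$. On $[\ta-2,\infty)$ we thus have $\ph\ge-c$, while $\ph(\ta)=c(d-1)$. So the sum in (a) is at least $\ph(\mu_1)-\ph(\ta)$, which is nonnegative if $\mu_1\ge\ta$. For $\mu_1<\ta$ it suffices to show $\ph'\le d$ on $[\ta-2,\ta]$. Now $2s^2-1$ is an increasing affine function of $t$ that maps this interval onto $[-1,\cosh2\vt_0]$, and there $T_m'$ is largest at the right endpoint. Differentiating $\log\ph$ and $\log(t-\ta+2\ep)$ with respect to $\vt$, where $s=\cosh\vt$, we find
\[\ph'(\ta)=q(\ta)^2\,\frac{m\tanh\vt_0}{\tanh m\vt_0}\le\cosh m\vt_0=\sqrt d,\]
because $m\tanh\vt_0\le\sinh m\vt_0$.

(b) We have $|U_{2k}|\le U_{2k}(1)$ on $[0,1]$, and $U_{2k}(\cosh\vt)=\sum_{j=-k}^k\exp(2j\vt)$ increases for $\vt\ge0$. Hence $|q|\le1$ on $[\ta-2,\ta]$ and $1\le q(t)\le\exp(2k(\vt-\vt_0))$ for $t\ge\ta$. If $\ta\le t\le\ta+2\rh$, then
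\[1+(\vt-\vt_0)^2\le\cosh^2(\vt-\vt_0)\le\frac{\cosh^2\vt}{\cosh^2\vt_0}\le1+\rh.\qedhere\]
\end{proof}

The second factor has to decay faster than $q$ grows. We use a fast decreasing polynomial in the sense of \cite{it}.

\begin{lem}\label{needle}
Let $u$ be a unit vector, $\rh(y):=\|y-u\|$, $0<\de\le1$ and $m:=6n+\log d$. There is $r\in\R[y]$ of degree at most $32m/\de$ with $\int_{\rh\le\de}r^2\,d\si>0$ and
\[\int_{\rh>\de}2d\rh\exp\bigl(m\sqrt{\rh/\de}\bigr)\,r^2\,d\si\le\de\int_{\rh\le\de}r^2\,d\si.\]
\end{lem}

\begin{proof}
For all $i\ge0$ with $\de_i:=4^i\de\le2$, set
\[n_i:=\left\lceil\frac{2^{i+3}m}{\de_i}\right\rceil\le\frac{16m}{2^i\de},\qquad g_i(t):=T_{n_i}\Bigl(1+\frac{\de_i^2-t}2\Bigr).\]
The polynomial $g_i$ decreases to $1$ on $[0,\de_i^2]$ and satisfies $|g_i|\le1$ on $[\de_i^2,4]$. Since $1+\frac38\de_i^2\ge\cosh\frac{\de_i}2$, we have
\[g_i(\de^2/4)\ge\cosh(n_i\de_i/2)\ge\exp(2^{i+1}m).\]
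Let $r:=\prod_ig_i(2-2u^Ty)/g_i(\de^2/4)$. Its degree is at most $32m/\de$. On the sphere, $2-2u^Ty=\rh^2$. So every factor is at least $1$ where $\rh\le\de/2$, and at most $1$ in absolute value elsewhere. Where $\de_i<\rh\le4\de_i$, the $i$-th factor yields
\[|r|\le\exp(-2^{i+1}m)\le\exp\bigl(-m\sqrt{\rh/\de}\bigr).\]
Put $\omega:=\si(\rh\le\de/2)$, so that $0<\omega\le\int_{\rh\le\de}r^2\,d\si$. By the usual volume argument, the cap $\{\rh\le4\de_i\}$ is covered by at most $(1+4^{i+2})^n\le17^{n(i+1)}$ caps of radius $\de/2$. As $2^i\ge i+1$, the integral to be estimated is at most
\[\de\omega\sum_{i\ge0}2d\cdot4^{i+1}17^{n(i+1)}\exp(-2^im)\le\de\omega\sum_{i\ge0}\bigl(8d\cdot17^n\exp(-m)\bigr)^{i+1}.\]
This is at most $\de\omega$ because $8d\cdot17^n\exp(-m)\le136\exp(-6)<\frac12$.
\end{proof}

\subsection{The error bound}

\begin{thm}\label{main}
Let $p\in\R[x]$ be a real zero polynomial of degree $d$ with $\B\subseteq C(p)$, and let $1\le k\le\ell$. Then $S^{(k,\ell)}(p)$ is an $\eta$-relaxation of $C(p)$ for
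\[\eta=2\tanh^2\frac{\arcosh\sqrt d}{2k+1}+400\,\frac{6n+\log d}\ell.\]
\end{thm}

\begin{proof}
By Theorem \ref{hierarchy}(c) we may assume $d\ge2$. Set $m:=6n+\log d$ and $\de:=33m/\ell$. We may assume $\de\le1$, since otherwise $\eta>1$. Let
\[k':=\min\Bigl\{k,\Bigl\lfloor\frac m{4\sqrt\de}\Bigr\rfloor\Bigr\}\ge1\qquad\text{and}\qquad\ep:=\ep_{k'}(d).\]
If $k'<k$, then $2k'+1>m/(4\sqrt\de)$, and $\arcosh\sqrt d\le m/2$ gives $\ep\le4\de$. In either case
\[2\ep+3\de\le2\ep_k(d)+11\de\le\eta.\]
Let $a=-u/\theta\in S^{(k,\ell)}(p)$ with $\|u\|=1$ and $\theta>0$. It suffices to prove
\begin{equation}\label{goal}
\la_1(u)\le\theta+2\ep+3\de.
\end{equation}

Put $\ta:=\la_1(u)-\de$. Take $q$ from Lemma \ref{cheb}, with $k'$ in place of $k$, and take $\rh$ and $r$ from Lemma \ref{needle}. For unit vectors $y$, define
\[w(y):=L_p(q(y^Tx)^2),\qquad g(y):=L_p\bigl((u^Tx-\ta+2\ep)q(y^Tx)^2\bigr).\]
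By Lemma \ref{basic}(c), all $\la_j(y)$ are at least $-1\ge\ta-2$. Writing $u=y+(u-y)$, the same lemma gives
\[g(y)\ge\sum_{j=1}^d(\la_j(y)-\ta+2\ep)q(\la_j(y))^2-\rh(y)w(y).\]
We apply Lemma \ref{cheb} to the numbers $\la_j(y)$. Where $\rh\le\de$, we have $\la_1(y)\ge\ta$, so that $w\ge1$ and $g\ge-\de w$. Where $\rh>\de$, we have $\ta-\rh\le\la_1(y)\le\ta+2\rh$, so that
\[g\ge-d\rh-d\rh\exp(4k'\sqrt\rh)\ge-2d\rh\exp\bigl(m\sqrt{\rh/\de}\bigr).\]
Set $W:=\int wr^2\,d\si\ge\int_{\rh\le\de}r^2\,d\si>0$. By Lemma \ref{needle}, $\int gr^2\,d\si\ge-2\de W$.

The polynomial $f:=q(t)r(y)$ has $\deg_tf\le k$ and $\deg f\le k'+32m/\de\le\ell$. Since $\theta(1+a^Tx)=\theta-u^Tx$, Lemma \ref{inhom} yields
\[0\le\theta\langle f,f\rangle_a=(\theta-\ta+2\ep)W-\int gr^2\,d\si\le(\theta-\ta+2\ep+2\de)W.\]
This is \eqref{goal}.
\end{proof}

\begin{cor}
Every real zero polynomial satisfies $C(p)=\bigcap_{k\ge1}S^{(k,k)}(p)$. If $\B\subseteq C(p)$, then $S(p)$ is a $2\ep_1(d)$-relaxation of $C(p)$, whatever the number of variables.
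\end{cor}

\begin{proof}
Replacing $p$ by $p(cx)$ with $c>0$ scales both $C(p)$ and $S^{(k,k)}(p)$ by $\frac1c$. So we may assume $\B\subseteq C(p)$ and let $k=\ell\to\infty$. For the second claim, take $k=1$ and let $\ell\to\infty$.
\end{proof}

\subsection{Compressing the pencil}

The first term in Theorem \ref{main} dominates only for large $\ell$. If we give up linearity in $L_p$, the resulting pencil can be made much smaller. The next lemma is a multivariate Lanczos step; compare \cite{bar} for a related use of Chebyshev polynomials for polytopes.

\begin{lem}\label{compress}
Let $k\ge1$ and $N\ge2$. Let $A(x)=x_1A_1+\ldots+x_nA_n$ be a pencil of size at most $N$ such that $S:=\{a\mid I+A(a)\succeq0\}$ contains $\B$. Let $H_\al$ be the coefficient of $x^\al$ in $A(x)^{|\al|}$. Then the pencil
\[\bigl(\tr(H_\al(I+A(x))H_\be)\bigr)_{|\al|,|\be|\le k}\]
of size $\binom{n+k}k$ defines a $2\ep_k(N)$-relaxation of $S$.
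\end{lem}

\begin{proof}
The $H_\al$ are symmetric. The new pencil is positive semidefinite at $a$ if and only if $\tr(H(I+A(a))H)\ge0$ for all $H$ in their span. This holds for $a\in S$.

Suppose that it holds for $a=-u/\theta$ with $\|u\|=1$ and $\theta>0$. The eigenvalues $\mu_1\ge\mu_2\ge\ldots$ of $A(u)$ lie in $[-1,1]$. Take $q$ from Lemma \ref{cheb} with $\ta=\mu_1$ and with $N$ in place of $d$. Then $H:=q(A(u))$ lies in the span, so
\[0\le\sum_j(\theta-\mu_j)q(\mu_j)^2\le(\theta-\mu_1+2\ep_k(N))\sum_jq(\mu_j)^2.\]
Hence $\mu_1\le\theta+2\ep_k(N)$, as required.
\end{proof}

\begin{cor}\label{small}
Let $\B\subseteq C(p)$ and $k\ge1$. From $d$ and $\trunc_{2k+1}p$ one obtains a pencil of size $\binom{n+k}k$ that defines an $\eta$-relaxation of $C(p)$ with
\[\eta=2\ep_k(d)+c\,\frac{\log d+n^2\log^2(2k)}{k^2},\]
where $c$ is an absolute constant.
\end{cor}

\begin{proof}
Normalize the pencil of $S^{(k,k^2)}(p)$ as in Remark \ref{monic}. Its size is at most $N:=2(k^2+1)^n$. Now combine Theorem \ref{main} and Lemma \ref{compress}, and use $\ep_k(N)\le\log^2(4N)/(16k^2)$.
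\end{proof}

\section{Limits of relaxations}\label{sLimits}

\subsection{Optimality of the error bound}

The first lemma goes back to Markov, see \cite{krn}. We include the short proof.

\begin{lem}\label{markov}
Let $\psi\colon[-1,1]\to[0,1]$ be measurable. There is a union $E\subseteq[-1,1]$ of at most $k+1$ intervals with $\int_{-1}^1g\psi=\int_Eg$ for all $g\in\R[t]$ of degree at most $2k$.
\end{lem}

\begin{proof}
The vectors $(\int_{-1}^1t^i\xi)_{i=0}^{2k+1}$ with measurable $\xi\colon[-1,1]\to[0,1]$ form a compact convex set. Start from the vector of $\psi$ and increase its last coordinate until the boundary is reached, at the vector of $\xi$, say. A supporting hyperplane gives a polynomial $h\ne0$ of degree at most $2k+1$ such that $\xi$ maximizes $\int h\xi$. So $\xi$ is almost everywhere the indicator function of $E:=\{h>0\}\cap[-1,1]$. Two consecutive components of $E$ are separated by at least two roots of $h$, counted with multiplicity. Hence there are at most $k+1$ components.
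\end{proof}

\begin{lem}\label{pte}
Let $k\ge1$, $m:=2k+1$ and $e:=d-m\ge2$. Define $s>1$ by $\frac{s-1}{s+1}=\ep_k(e)$ and put $\mu_1:=s$. There are $\mu_2,\ldots,\mu_d,\nu_1,\ldots,\nu_d\in[-1,1]$ with
\[\sum_{j=1}^df(\mu_j)=\sum_{j=1}^df(\nu_j)\qquad\text{for all }f\in\R[t]\text{ with }\deg f\le m.\]
\end{lem}

\begin{proof}
We have $s=\cosh(\frac2m\arcosh\sqrt e)$ and thus $T_m(s)=2e-1$. Lagrange interpolation at the points $t_j:=\cos\frac{j\pi}m$ gives
\[f(s)=\sum_{j=0}^mw_jf(t_j)\qquad(\deg f\le m)\]
with $(-1)^jw_j>0$. Taking $f=1$ and $f=T_m$ shows $\sum_jw_j=1$ and $\sum_j|w_j|=2e-1$. Therefore $\sum_{j\text{ odd}}|w_j|=e-1$.

We round these weights to integers. Put $W_j:=w_0+\ldots+w_j$, so that $W_{-1}=0$ and $W_m=1$, and let $n_j:=\lfloor W_j\rfloor-\lfloor W_{j-1}\rfloor$. Then $(-1)^jn_j\ge0$ and $|n_j|<|w_j|+1$. There are $k+1$ odd indices, so $\sum_{j\text{ odd}}|n_j|\le e+k-1$. Summation by parts gives
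\[\sum_{j=0}^m(w_j-n_j)f(t_j)=\int_{-1}^1f'\psi,\qquad\text{where }\psi:=W_j-\lfloor W_j\rfloor\text{ on }(t_{j+1},t_j).\]
By Lemma \ref{markov}, this equals $\sum_i(f(\be_i)-f(\al_i))$ for at most $k+1$ intervals $[\al_i,\be_i]\subseteq[-1,1]$ that do not depend on $f$. Altogether,
\[f(s)+\sum_{j\text{ odd}}|n_j|f(t_j)+\sum_if(\al_i)=\sum_{j\text{ even}}n_jf(t_j)+\sum_if(\be_i).\]
The left side is a sum of at most $1+(e+k-1)+(k+1)=d$ values of $f$. The right side has equally many, as $f=1$ shows. Add copies of $f(0)$ to both sides to reach $d$.
\end{proof}

\begin{thm}\label{lower}
Let $n,k\ge1$ and $d\ge2k+3$. Suppose that to every real zero polynomial $p\in\R[x]$ of degree $d$ with $\B\subseteq C(p)$ there is assigned an $\eta$-relaxation $X(p)$ of $C(p)$ that depends only on $\trunc_{2k+1}p$. Then
\[\eta\ge\min\{1,\,2\ep_k(d-2k-1)\}.\]
\end{thm}

\begin{proof}
Use the notation of Lemma \ref{pte}. For $0<c<\frac2{s+1}$, the map $\ph(t):=1-c(s-t)$ sends $[-1,s]$ into $[-1,1]$. After excluding finitely many $c$, it vanishes at none of the $\mu_j$ and $\nu_j$. The real zero polynomials
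\[p:=\prod_{j=1}^d(1-\ph(\mu_j)x_1)\qquad\text{and}\qquad\tilde p:=\prod_{j=1}^d(1-\ph(\nu_j)x_1)\]
then have degree $d$, and their rigidly convex sets contain $\B$. By Lemma \ref{pte} and Newton's identities, they agree up to degree $2k+1$. Hence $C(\tilde p)\subseteq X(\tilde p)=X(p)$.

Let $u$ be the first unit vector and $\theta>\max\{0,\ph(1)\}$. Then $u/\theta\in C(\tilde p)$ and therefore $u/(\theta+\eta)\in C(p)$. As $\ph(\mu_1)=1$, this forces $\theta+\eta\ge1$. So $\eta\ge\min\{1,c(s-1)\}$, and we let $c\to\frac2{s+1}$.
\end{proof}

\begin{rem}
By concavity of $\tanh$, the quotient $\ep_k(d-2k-1)/\ep_k(d)$ tends to $1$ as $d\to\infty$, uniformly for $k\le d/3$. In this range, the first term of Theorem \ref{main} is thus asymptotically optimal whenever it is below the trivial bound $1$. Corollary \ref{small} is then optimal up to a factor depending only on $n$.
\end{rem}

\subsection{No rational formula is generically exact}

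Let $V$ be the affine space of polynomials $p\in\R[x]$ with $\deg p\le d$ and $p(0)=1$, and let $Z\subseteq V$ be the set of real zero polynomials. By Nuij \cite{nui}, $Z$ is the closure of its interior. By \cite{oa1}, there is a hyperbolic form of degree $16$ in $23$ variables whose cone is not defined by a homogeneous linear matrix inequality. Nor is it defined by an inhomogeneous one, since it equals its recession cone. Translating the form and adding unused variables gives, for all $n\ge23$ and $d\ge16$, some $p_0\in Z$ such that $C(p_0)$ is not a spectrahedron.

\begin{thm}\label{noformula}
Let $n\ge23$ and $d\ge16$. Let $N_p$ be a pencil whose coefficients are rational functions of $p\in V$. Suppose that $N_p\succeq0$ on $C(p)$ for all $p\in Z$ outside a proper algebraic subset of $V$. Then the $p\in Z$ for which $N_p$ defines $C(p)$ lie in a proper algebraic subset of $V$. In particular, given a sequence of such pencils, for almost every $p\in Z$ none of them defines $C(p)$.
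\end{thm}

\begin{proof}
Let $r$ be the rank of the symmetric matrix $N_p(0)$ over the function field of $V$. Choose a principal $r\times r$ submatrix $N'_p$ of $N_p$ with $\det N_p'(0)\not\equiv0$. Choose a nonempty Zariski open set $V_0\subseteq V$ on which $N_p$ is defined, the hypothesis applies, $\det N_p'(0)\ne0$, and $p$ is irreducible of degree $d$.

Let $p\in Z\cap V_0$. Then $N_p'(0)\succ0$, and by Remark \ref{monic} the spectrahedron of $N_p$ is that of $N'_p$, namely $C(\det N_p')$. It equals $C(p)$ if and only if $p$ divides $\det N'_p$. Indeed, divisibility gives $C(\det N_p')\subseteq C(p)$. Conversely, if the two sets agree, then both polynomials vanish on their boundary, which has dimension $n-1$, and so they have a common factor.

Divisibility is a Zariski closed condition on $V_0$: it says that $\det N_p'$ and the linearly independent polynomials $x^\al p$ with $|\al|\le r$ are linearly dependent. If the theorem fails, it therefore holds on all of $V_0$. Choose $p_i\in Z\cap V_0$ converging to $p_0$. Then $C(p_i)=\{a\mid I+A^{(i)}(a)\succeq0\}$ with homogeneous pencils $A^{(i)}$ of size $r$.

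The Minkowski functional $\max\{0,\la_1(-a)\}$ of $C(p)$ is continuous in $(p,a)\in Z\times\R^n$. Hence the $C(p_i)$ contain a common ball around the origin, and the $A^{(i)}$ are bounded. A subsequence converges to a pencil $A$. Passing to the limit in the Minkowski functionals shows that $I+A$ defines $C(p_0)$, a contradiction.
\end{proof}

\section{Exactness of the tightenings}\label{sTight}

The tightening $R_k(p)$ from \cite[Definition 5.4]{ss} is the set of all $a\in\R^n$ for which
\[\|y\|^{2k}L_p\Bigl((1+a^Tx)\prod_{j=1}^{d-1}(y^Tx-z_j)^2\Bigr)\]
is a sum of squares in $\R[y,z]$. These sets are spectrahedral shadows, and $R_k(p)\subseteq R_{k+1}(p)\subseteq C(p)$ \cite[Corollary 5.8]{ss}. A real zero polynomial is \emph{strict} if every $b\ne0$ has pairwise distinct eigenvalues.

To reach the boundary of $C(p)$, we have to deal with zeros of the above form, uniformly in $a$. In the next two lemmas, $p$ is strict and $n,d\ge2$. For a unit vector $u$, put
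\[h_u:=\la_1(u)-u^Tx,\qquad Q_u(b,g):=L_p(h_u\,g(b^Tx)^2)\qquad(b\in\R^n,\ g\in\R[t]).\]
The first lemma is a matrix form of the positive curvature of the boundary, compare \cite{ns}.

\begin{lem}\label{nondeg}
Let $u$ be a unit vector and $\kappa:=\prod_{j=2}^d(t-\la_j(u))$.
\begin{enumerate}[(a)]
\item If $b\notin\R u$ and $g\ne0$ has degree at most $d-1$, then $Q_u(b,g)>0$.
\item If $v\perp u$, $\deg g\le d-2$ and $(v,g)\ne0$, then $Q_u(u+sv,\kappa+sg)=cs^2+O(s^3)$ as $s\to0$, with $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A,B$ be matrices for the pair $u,b$ as in Proposition \ref{trace}. We may assume that $A$ is diagonal with entries $\la_j:=\la_j(u)$. The kernel of $R:=(\la_1I-A)^{1/2}$ is spanned by the first unit vector $\psi\in\C^d$, and $Q_u(b,g)=\|Rg(B)\|^2$ in the Frobenius norm.

If $b\notin\R u$, then $\psi$ is not an eigenvector of $B$. Otherwise it would be an eigenvector of all the matrices $A\cos\vt+B\sin\vt$. Their eigenvalues are simple, so by continuity $\psi$ would always belong to the largest one. But at $\vt=\pi$ it belongs to the smallest.

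(a) Since $B$ has $d$ distinct eigenvalues, $g(B)\ne0$. If $Rg(B)=0$, then the image of $g(B)$ is $\C\psi$. This image is invariant under $B$, which we have just excluded.

(b) Take $b=v$. The matrices $A,A+sB$ belong to the pair $u,u+sv$, so
\[Q_u(u+sv,\kappa+sg)=\|R\cdot(\kappa+sg)(A+sB)\|^2.\]
The matrix inside the norm vanishes at $s=0$. We must show that its derivative $X$ at $s=0$ is nonzero. For $j\ge2$ we have $X_{j1}=\kappa(\la_1)B_{j1}/\sqrt{\la_1-\la_j}$. If $v\ne0$, one of these $B_{j1}$ is nonzero. If $v=0$, then $B=0$ and $X=Rg(A)$. This is nonzero because $g$ cannot vanish at all of $\la_2,\ldots,\la_d$.
\end{proof}

We use the following case of a theorem of Scherer and Hol \cite[Theorem 2]{sh}: a symmetric matrix polynomial that is positive definite on the unit sphere agrees there with $Y^TY$ for some matrix polynomial $Y$. Our way of factoring out the zero and correcting the remaining matrix is a real analog of a step in \cite{kn}. The final homogenization follows \cite[Lemma 5.21]{ss}.

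\begin{lem}\label{uniform}
Let $m\in\N$ and $F_u(y,z):=L_p\bigl(h_u\prod_{j=1}^m(y^Tx-z_j)^2\bigr)$. There is $k$ such that $\|y\|^{2k}F_u$ is a sum of squares for all unit vectors $u$.
\end{lem}

\begin{proof}
Let $e_n$ be the last unit vector and $y':=(y_1,\ldots,y_{n-1})^T$. For an orthogonal matrix $O$, set $u:=Oe_n$, and let $G_O(y)$ be the Gram matrix of the quadratic form $g\mapsto Q_u(Oy,g)$ in the basis
\begin{equation}\label{basis}
1,\ t,\ \ldots,\ t^{d-2},\ \prod_{j=2}^d(t-\la_j(u)y_n).
\end{equation}
Its $(i,j)$-entry is a form of degree $i+j-2$ whose coefficients depend continuously on $O$. By Lemma \ref{nondeg}(a), $G_O(y)\succ0$ whenever $y'\ne0$. By Lemma \ref{nondeg}(b), the polynomial
\[\begin{pmatrix}w\\1\end{pmatrix}^TG_O(y',1)\begin{pmatrix}w\\1\end{pmatrix}\qquad\text{in }(w,y')\in\R^{d-1}\times\R^{n-1}\]
has no constant or linear terms, and its quadratic part is positive definite. Hence the entries of the last column of $G_O$ lie in the ideal $(y_1,\ldots,y_{n-1})$, and the last entry lies in its square. Splitting off variables from each monomial by a fixed rule, we get
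\[G_O=P^TD_OP,\qquad P:=\begin{pmatrix}I_{d-1}&0\\0&y'\end{pmatrix}.\]
Here $D_O$ is symmetric of size $d+n-2$ and continuous in $O$, and its $(i,j)$-entry is a form of degree $\min\{i,d-1\}+\min\{j,d-1\}-2$. The matrix $D_O(e_n)$ represents the quadratic part above and is therefore positive definite. So is $D_O(-e_n)$, which is congruent to it by a diagonal matrix of signs.

Next consider the positive semidefinite matrix polynomial
\[K:=\begin{pmatrix}0&0\\0&\|y'\|^2I_{n-1}-y'(y')^T\end{pmatrix}.\]
We have $KP=0$, and for $y'\ne0$ the kernel of $K(y)$ is the image of $P(y)$. Thus $D_O(y)$ is positive definite on $\ker K(y)$ for every unit vector $y$, including $\pm e_n$. The triples $(O,y,\xi)$ with $\|y\|=\|\xi\|=1$ and $\xi^TD_O(y)\xi\le0$ form a compact set on which $\xi^TK(y)\xi>0$. So there is one $c>0$ such that all $D_O+cK$ are positive definite on the sphere.

Among the symmetric matrix polynomials of this size and of degree at most $2d$, those that are positive definite on the sphere form an open convex cone. The $D_O+cK$ form a compact subset of it, and hence lie in the convex hull of finitely many of its elements. Applying the theorem of Scherer and Hol to these, we find that $G_O=P^T(D_O+cK)P$ agrees on the sphere with $Y_O^TY_O$, where the degree of $Y_O$ is bounded independently of $O$.

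Reduce $\prod_{j=1}^m(t-z_j)$ modulo $\chi_p(t,Oy)$ and expand the remainder in the basis \eqref{basis}. All polynomials involved are homogeneous and monic in $t$, so the coefficient vector $\ga$ consists of polynomials in $(y,z)$ of degree at most $m$. By Lemma \ref{basic}(b), $F_u(Oy,z)=\ga^TG_O\ga$. Hence there is $N\ge m$, independent of $u$, such that $F_u=\sum_if_i^2$ on $\{\|y\|=1\}$ with $f_i\in\R[y,z]$ of degree at most $N$.

For $y\ne0$ and $\rh=\pm\|y\|$, write $\rh^Nf_i(y/\rh,z/\rh)=f_{i0}+\rh f_{i1}$ with $f_{i0},f_{i1}\in\R[y,z]$ independent of the sign. As $F_u$ is a form of degree $2m$, averaging over the two signs gives
\[\|y\|^{2(N-m)}F_u=\sum_i\bigl(f_{i0}^2+\|y\|^2f_{i1}^2\bigr).\qedhere\]
\end{proof}

\begin{thm}\label{tight}
Let $p$ be a strict real zero polynomial, or a product of such polynomials. Then $R_k(p)=C(p)$ for all sufficiently large $k$.
\end{thm}

\begin{proof}
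For a product, the linear forms of the factors add up and their rigidly convex sets intersect. It is therefore enough to show, for strict $p$ and any $m$, that there is $k$ such that
\[\|y\|^{2k}L_p\Bigl((1+a^Tx)\prod_{j=1}^m(y^Tx-z_j)^2\Bigr)\]
is a sum of squares for all $a\in C(p)$. If $p=1+v^Tx$, then $L_p$ is evaluation at $v$ and $k=0$ works. This also covers $n=1$, so let $n,d\ge2$. Write $a=-\|a\|u$ with a unit vector $u$. Then
\[1+a^Tx=\|a\|h_u+(1-\la_1(-a)).\]
The last summand is a nonnegative constant, and $h_u+h_{-u}=\la_1(u)-\la_d(u)$ is a positive constant. So $1+a^Tx$ is a nonnegative combination of $h_u$ and $h_{-u}$, and Lemma \ref{uniform} applies.
\end{proof}

\begin{rem}
Some hypothesis on $p$ is necessary, since $C(p)$ need not be a spectrahedral shadow \cite{oa2}. Our proof uses compactness and gives no explicit bound on $k$.
\end{rem}

\end{document}
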